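\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\pp}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\CC}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\title{Toric Arrangements and Hilbert's Tenth Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
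To every system of Diophantine equations we associate a poset of layers whose realizations as a toric arrangement in $(\C^*)^{12}$ correspond bijectively, up to isomorphism, to the integer solutions of the system. Different solutions give complements with different rational cohomology rings. As a consequence, no algorithm decides whether a poset comes from a toric arrangement, or whether the combinatorics of a given arrangement determines the rational homotopy type of its complement. On the way we prove that an arrangement of subtori of codimension at least two is determined by the integer cohomology ring of its complement.
\end{abstract}

\section{Introduction}

Let $T$ be a complex algebraic torus of dimension $n$, with character lattice $X^*(T)$ and lattice of one parameter subgroups $X_*(T)$. A \emph{layer} is a coset of a subtorus, and a \emph{toric arrangement} $\A$ is a finite set of layers different from $T$, of any codimension. Our interest is in the complement $\M(\A)$ of their union, so we always assume that no member of $\A$ contains another. The arrangement is \emph{centered} if its members are subtori, and \emph{divisorial} if they have codimension one. Two arrangements are \emph{isomorphic} if an isomorphism of tori followed by a translation carries one to the other.

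The connected components of the intersections of members of $\A$, together with $T$, form a poset $\CC(\A)$ under inclusion. We call this poset, endowed with the dimension function, the \emph{combinatorial type} of $\A$.

In this paper we study to what extent the combinatorial type controls the topology of $\M(\A)$. We find that this question is as hard as solving Diophantine equations.

\begin{teo}\label{main}
Let $n\geq 12$. There is an algorithm which, given polynomials $f_1,\ldots,f_s\in\Z[x_1,\ldots,x_k]$, produces a finite poset $\PP$ with a dimension function having the following properties.
\begin{enumerate}
\item[1)] From every integer solution $x$ of $f_1=\cdots=f_s=0$ one can compute a centered arrangement $\A_x$ in $(\C^*)^n$ of combinatorial type $\PP$.
\item[2)] Every toric arrangement of combinatorial type $\PP$ is isomorphic to some $\A_x$.
\item[3)] If $x\neq x'$, the graded algebras $H^*(\M(\A_x),\C)$ and $H^*(\M(\A_{x'}),\C)$ are not isomorphic.
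\end{enumerate}
Thus the rational cohomology rings of the complements of the arrangements of type $\PP$ are in bijection with the integer solutions of the system. So are their rational homotopy types, and their homotopy types.
\end{teo}

\begin{teo}\label{undecidable}
Fix $n\geq 12$.
\begin{enumerate}
\item[1)] No algorithm decides whether a finite poset with a dimension function is the combinatorial type of a toric arrangement in $(\C^*)^n$.
\item[2)] No algorithm decides, for a given centered arrangement in $(\C^*)^n$, whether all the arrangements of the same combinatorial type have complements with isomorphic rational cohomology rings. The same holds for the rational homotopy type and for the homotopy type.
\end{enumerate}
\end{teo}

Let us explain where the question comes from. For a complex subspace arrangement, De Concini and Procesi \cite{DCP1} proved by means of their wonderful models that the intersection lattice, with its dimension function, determines the rational homotopy type of the complement. De Concini and Gaiffi \cite{DCG1} constructed projective wonderful models for toric arrangements, and one of their stated motivations was to study the corresponding dependence for $\M(\A)$.

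For divisorial toric arrangements the analogy holds. The complement is formal (\cite{DCP2} in the unimodular case, \cite{Dup} in general), and its rational cohomology ring is determined by the combinatorial type (\cite{CDDMP}, \cite{Pag1}). Pagaria \cite{Pag2} showed that the integer ring is not. Moreover, an arithmetic matroid has only finitely many essential representations up to equivalence, and there is an algorithm listing them (\cite{PP}).

In arbitrary codimension, Moci and Pagaria \cite{MP} showed that the cohomology groups depend only on the combinatorial type (see also \cite{Des}). Differential algebras modelling $\M(\A)$ were obtained from the wonderful models in \cite{DCG2} and \cite{MP}. Their construction uses the lattices of characters defining the layers in addition to the poset. These lattices cannot be dispensed with, since for subtori of codimension at least two we show that the cohomology ring remembers them (Theorem \ref{rigidity}).

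Theorem \ref{main} is in the tradition of Mn\"ev's universality theorem \cite{Mn}. Sturmfels \cite{St} showed that the realizability of matroids over $\Q$ is equivalent to Hilbert's tenth problem over $\Q$. K\"uhne and Yashfe \cite{KY} proved that the representability of a matroid by a $c$-arrangement, for some unspecified $c$, is undecidable. When all dimensions are prescribed, as they are here, the existence of a complex subspace arrangement with a given lattice is decidable by elimination theory.

There is an obstacle to using the classical constructions in a torus. The combinatorial type records the number of components of each intersection. If one realizes the points and lines of a plane configuration as subtori of $(\C^*)^3$, these numbers include the absolute values of all the pairings between points and lines, so writing down the poset already requires knowing a solution. Our main step removes this obstacle. We work in the lattice $\Z^3\otimes\Z^4$, and we spread each element of the plane configuration along its own line of $\pp^3$. Two elements interact in full only where their lines meet. Elsewhere the poset sees them only modulo a fixed integer, and we make them constant modulo that integer.

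The paper is organized as follows. Section \ref{sec:type} describes the combinatorial type in terms of groups of components. In Section \ref{sec:cohomology} we recover an arrangement from its cohomology ring, and Section \ref{sec:example} gives a first example in dimension three. In Section \ref{sec:staudt} we translate a Diophantine system into a plane configuration over $\Z$. The arrangements $\A_x$ are defined in Section \ref{sec:construction} and their common type is computed in Section \ref{sec:poset}. Section \ref{sec:realizations} completes the proof of Theorem \ref{main}, and Section \ref{sec:final} contains the proof of Theorem \ref{undecidable} and some remarks.

\section{The combinatorial type of a centered arrangement}\label{sec:type}

By a \emph{summand} of a lattice we mean a split direct summand. A summand $L\subset X_*(T)$ gives a subtorus $T_L=L\otimes\C^*$, defined by the characters in $L^\perp\subset X^*(T)$. The character group of an intersection $\bigcap T_{L_i}$ is $X^*(T)/\sum L_i^\perp$. In particular the intersection is connected if and only if $\sum L_i^\perp$ is a summand. For a layer $W$, we denote by $\Gamma_W\subset X^*(T)$ the lattice of the characters which are constant on $W$.

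The members of an arrangement $\A$ are the maximal elements of $\CC(\A)\setminus\{T\}$. The components of the intersection $G_S$ of a subset $S\subset\A$ are the maximal common lower bounds of $S$ in $\CC(\A)$. So the combinatorial type determines their number and their dimension.

In the other direction, let $\A$ be centered, so that each $G_S$ is a closed subgroup (with $G_\emptyset=T$). Put $d_S=\dim G_S$ and $\pi_S=\pi_0(G_S)$. For $S'\subset S$ we have a natural map $\pi_S\to\pi_{S'}$.

\begin{lemma}\label{recipe}
For $c\in\pi_S$ and $c'\in\pi_{S'}$, write $(S,c)\leq(S',c')$ if $d_{S\cup S'}=d_S$ and some element of $\pi_{S\cup S'}$ maps to both $c$ and $c'$. This relation is a preorder. The associated poset, with $(S,c)$ in dimension $d_S$, is the combinatorial type of $\A$.
\end{lemma}
\begin{proof}
It suffices to see that the relation means $c\subset c'$. If $c\subset c'$, then $c\subset G_{S\cup S'}\subset G_S$, so $c$ is itself a component of $G_{S\cup S'}$. Conversely, a component of $G_{S\cup S'}$ contained in $c\cap c'$ and of the same dimension as $c$ is equal to $c$.
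\end{proof}

\section{The cohomology ring remembers the arrangement}\label{sec:cohomology}

In this section $\A$ is centered, $\CC=\CC(\A)$, and $\K$ is a field of characteristic zero.

We need the structure of $H^*(\M(\A),\K)$ as a module over $H^*(T,\K)$. Additively, the following proposition is the toric version of the Goresky--MacPherson formula (see \cite{Des}, \cite{MP}). For divisorial arrangements, a decomposition into modules goes back to \cite{DCP2}. Our proof adapts the cone construction of Ziegler and \v{Z}ivaljevi\'c \cite{ZZ}.

\begin{prop}\label{module}
There are integers $b_W\geq0$ and an isomorphism of ungraded $H^*(T,\K)$-modules
$$H^*(\M(\A),\K)\simeq\bigoplus_{W\in\CC}H^*(W,\K)^{\oplus b_W},$$
with $b_W=1$ for every $W\in\A$.
\end{prop}
\begin{proof}
Let $\exp:X_*(T)\otimes\R\to T$ be the closed embedding induced by the real exponential $\R\to\C^*$. For $W\in\CC$, let $V_W\subset X_*(T)\otimes\R$ be the annihilator of $\Gamma_W$. Choose $p_W\in V_W$ lying in no $V_{W'}$ with $W'\in\CC$ and $W'\subsetneq W$. This is possible because such a $W'$ has smaller dimension than $W$.

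Let $\Sigma_W$ be the set of points $s\in\R_{\geq0}^{\CC}$ whose support is a chain, possibly empty, of layers strictly containing $W$. Define
$$\varphi:W\times\Sigma_W\to T,\qquad \varphi(w,s)=w\cdot\exp\Big(\sum_L s_Lp_L\Big).$$
For a chain $W\subsetneq W_1\subsetneq\cdots\subsetneq W_r$, the vectors $p_{W_1},\ldots,p_{W_r}$ are linearly independent modulo $V_W$. Hence $\varphi$ restricts to a closed embedding of the corresponding piece $W\times\R_{\geq0}^r$ into $W_r$. It follows that $\varphi$ is proper.

For a lower order ideal $I\subset\CC$, let $\Sigma_W^I\subset\Sigma_W$ be the set of points with support in $I$, and put
$$Y_I=\coprod_{W\in I}W\times\Sigma_W^I,\qquad Z_I=\bigcup_{W\in I}W.$$
Both $I\mapsto Y_I$ and $I\mapsto Z_I$ commute with unions and intersections. We claim that $\varphi:Y_I\to Z_I$ induces an isomorphism in Borel--Moore homology, and we argue by induction on $|I|$, the empty case being trivial. Suppose that $I$ has a greatest element $L$. Then $Z_I=L$, and $Y_I$ is the disjoint union of $L$ and of spaces having a factor $\R_{\geq0}$, whose Borel--Moore homology vanishes. Otherwise $I$ is the union of two smaller ideals, and the claim follows from the Mayer--Vietoris sequences and the five lemma.

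Applying this to $\CC$ and to $\CC'=\CC\setminus\{T\}$, we obtain
$$H^{BM}_*(Y_\CC,Y_{\CC'})\simeq H^{BM}_*(T,Z_{\CC'})\simeq H^{2n-*}(\M(\A)).$$
By the projection formula these are isomorphisms of $H^*(T)$-modules. Since $\Sigma_W$ is contractible, the pullback to $W\times\Sigma_W$ of a class on $T$ comes from its restriction to $W$.

Now $Y_\CC\setminus Y_{\CC'}$ is the disjoint union of the spaces $W\times\Sigma_W^\circ$, where $\Sigma_T^\circ$ is a point and $\Sigma_W^\circ=\{s\in\Sigma_W\,|\,s_T>0\}$ for $W\neq T$. The K\"unneth formula and Poincar\'e duality on $W$ give the statement, with $b_W=\dim H_*^{BM}(\Sigma_W^\circ)$. If $W\in\A$, then $\Sigma_W^\circ=\R_{>0}$ and $b_W=1$.
\end{proof}

\begin{teo}\label{rigidity}
Let $\A$ in $T$ and $\A'$ in $T'$ be centered arrangements whose members have codimension at least two.
\begin{enumerate}
\item[1)] If the graded algebras $H^*(\M(\A),\K)$ and $H^*(\M(\A'),\K)$ are isomorphic, then some linear isomorphism $X^*(T)\otimes\K\to X^*(T')\otimes\K$ carries the set $\{\Gamma_W\otimes\K\}_{W\in\A}$ onto the set $\{\Gamma_W\otimes\K\}_{W\in\A'}$.
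\item[2)] If the graded rings $H^*(\M(\A),\Z)$ and $H^*(\M(\A'),\Z)$ are isomorphic, then $\A$ and $\A'$ are isomorphic.
\end{enumerate}
\end{teo}
\begin{proof}
We remove from $T$ a subset of real codimension at least four, so $H^1(\M(\A),\Z)=X^*(T)$. For $\chi\in H^1(\M(\A),\K)$, consider multiplication by $\chi$ on $H=H^*(\M(\A),\K)$, and put
$$\beta(\chi)=2\dim\ker(\chi\cdot)-\dim H.$$
The function $\beta$ depends only on the graded algebra $H$.

On the exterior algebra $H^*(W,\K)$, multiplication by $\chi$ is zero if $\chi\in\Gamma_W\otimes\K$, and otherwise its kernel has half the total dimension. By Proposition \ref{module},
$$\beta=\sum_{W\in\CC}2^{\dim W}\,b_W\,\mathbf 1_{\Gamma_W\otimes\K}.$$
The characteristic functions of distinct subspaces are linearly independent. Indeed, given a relation, we can evaluate it at a general point of a subspace which is maximal among those occurring in it. So $\beta$ determines the set of the subspaces $\Gamma_W\otimes\K$ with $b_W>0$.

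The minimal nonzero elements of this set are exactly the $\Gamma_W\otimes\K$ with $W\in\A$. In fact these belong to the set, every layer other than $T$ lies in a member of $\A$, and the members are subtori none of which contains another. This proves 1), the required map being the given isomorphism in degree one.

In case 2) this map is an isomorphism of lattices $X^*(T)\to X^*(T')$. By 1) it matches the rational spans of the summands $\Gamma_W$, hence the summands themselves.
\end{proof}

\section{An example in dimension three}\label{sec:example}

For $x\in\Z$, take the five one dimensional subtori of $(\C^*)^3$ given by the vectors
$$(1,0,0),\quad(0,1,0),\quad(0,0,1),\quad(1,1,1),\quad(1,x+1,x).$$
Any two of these vectors are linearly independent modulo every prime. So any two of the subtori meet only at the identity, and the combinatorial type does not depend on $x$.

By Theorem \ref{rigidity}, if $x$ and $x'$ give isomorphic rational cohomology rings, then the two sets of five points of $\pp^2$ are projectively equivalent. A projectivity is determined by the preimages of the first four points, so for each $x$ there are at most $5!$ such $x'$. Thus one combinatorial type, with seven elements, carries infinitely many rational cohomology rings.

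This cannot happen for $n\leq2$. In a two dimensional torus an arrangement consists of divisors and points, and removing a point from the complement of the divisors amounts to taking a wedge with $S^3$. So the results on divisorial arrangements quoted in the Introduction apply.

\section{Diophantine systems and plane configurations}\label{sec:staudt}

Let $E=\Z^3$. We call the summands of $E$ of rank one \emph{points}, and those of rank two \emph{lines}. We write $[v]$ for the point generated by a primitive vector $v$, and $(\alpha,\beta)$ for the point $[\alpha,\beta,1]$. For two summands $U,U'$ set
$$C(U,U')=E^*/(U^\perp+U'^\perp).$$
This is the character group of $T_U\cap T_{U'}$. If $U=[v]$ and $U'$ is the line with primitive equation $\lambda$, it is $\Z/\langle\lambda,v\rangle$. If $U=(\alpha,\beta)$ and $U'=(\alpha',\beta')$, it is $\Z/\gcd(\alpha-\alpha',\beta-\beta')$.

\begin{defin}
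A \emph{plane system} consists of finitely many unknowns $U_i$, each declared to be a point or a line, and of finitely many conditions. A condition concerns an ordered pair $(i,j)$ with $i\neq j$, and is of one of two kinds:
\begin{itemize}
\item an \emph{inclusion} $U_i\subset U_j$;
\item an \emph{index condition}, requiring $C(U_i,U_j)$ to have a prescribed finite order $d$.
\end{itemize}
\end{defin}

We now fix $f_1,\ldots,f_s\in\Z[x_1,\ldots,x_k]$, and denote by $\mathcal Z\subset\Z^k$ the set of their common zeros. The next proposition is an integral form of von Staudt's algebra of throws, in the version given by Hall's ternary operation \cite{Hall}.

\begin{prop}\label{staudt}
For every integer $t\geq2$ one can compute a plane system, and a solution $(U_i(x))_i$ of it for each $x\in\mathcal Z$, with the following properties.
\begin{enumerate}
\item[1)] Only the orders $d$ in the index conditions depend on $t$. The unknowns, the pairs $(i,j)$ and the kinds of the conditions do not.
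\item[2)] Every solution has the form $(gU_i(x))_i$ with $g\in GL(E)$ and $x\in\mathcal Z$.
\item[3)] If $g\in GL_3(\C)$ sends $U_i(x)\otimes\C$ to $U_i(x')\otimes\C$ for all $i$, then $x=x'$.
\item[4)] The lattices $U_i(x)^\perp+tE^*$ do not depend on $x$. For an index condition on $(i,j)$, neither does $U_i(x)^\perp+U_j(x)^\perp$. All these lattices can be computed without knowing any element of $\mathcal Z$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{The frame.} We start with points $a,b,o,u$ and lines $\ell_\infty\supset a,b$; $\ell_1\supset o,a$; $\ell_2\supset o,b$; $\delta\supset o,u$. We require index one for the pairs
$$(a,b),\quad(o,\ell_\infty),\quad(u,\ell_\infty),\quad(u,\ell_1),\quad(u,\ell_2).$$
The first two of these conditions give $\ell_\infty=a\oplus b$ and $E=a\oplus b\oplus o$. The other three say that the coordinates of $u$ in a corresponding basis are $\pm1$. So, up to $GL(E)$,
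$$a=[1,0,0],\quad b=[0,1,0],\quad o=(0,0),\quad u=(1,1).$$

\emph{The variables.} We add points $q_0,\ldots,q_k\subset\delta$, each of index one with $\ell_\infty$. This means that $q_i=(X_i,X_i)$ for arbitrary integers $X_i$.

\emph{The operations.} Each further unknown is the join of two earlier points or the meet of two earlier lines, which we express by two inclusions. In all cases the two earlier elements are distinct for every $X\in\Z^{k+1}$, so the new one is determined.

Joining $(\alpha,\alpha)$ to $b$ gives a vertical line, joining $(\beta,\beta)$ to $a$ gives a horizontal line, and these meet at $(\alpha,\beta)$. Given $(m,m)$, $(\alpha,\alpha)$ and $(c,c)$, we can therefore construct in turn:
\begin{itemize}
\item the points $(1,m)$ and $(0,c)$;
\item the line through $o$ and $(1,m)$, and its meet $[1,m,0]$ with $\ell_\infty$;
\item the line through $[1,m,0]$ and $(0,c)$, and its meet $(\alpha,m\alpha+c)$ with the vertical line through $(\alpha,\alpha)$;
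\item the horizontal line through this point, and its meet $(m\alpha+c,m\alpha+c)$ with $\delta$.
\end{itemize}
Iterating, we reach $(p(X),p(X))$ for every polynomial $p$ with nonnegative integer coefficients. Each element obtained has a generator, or an equation, whose coordinates are polynomials in $X$ with integer coefficients, one of them being the constant $\pm1$.

\emph{The equations.} Write the homogenization of $f_l$, with homogenizing variable $X_0$, as a difference $p_l-p_l'$ of polynomials with nonnegative coefficients. We construct the points $(p_l(X),p_l(X))$ and $(p'_l(X),p'_l(X))$ as two different unknowns, and we require the first to be included in the second. We also construct the points $(X_0,X_i)$ for $1\leq i\leq k$. Finally we require
\begin{center}
index $t$ for $(o,q_0)$,\quad index $t-1$ for $(u,q_0)$,\quad index $t$ for each $\big(o,(X_0,X_i)\big)$.
\end{center}
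These conditions read $|X_0|=t$, $|X_0-1|=t-1$ and $\gcd(X_0,X_i)=t$. They hold exactly when $X=(t,tx_1,\ldots,tx_k)$ with $x\in\Z^k$, and then the last inclusions say that $x\in\mathcal Z$. This defines $U_i(x)$ and proves 1) and 2).

In 3), the map $g$ fixes the projective frame $a,b,o,u$, so it is a scalar and $x=x'$.

For 4), notice that $X\equiv0$ modulo $t$. Hence the generator or the equation of $U_i(x)$ is congruent modulo $t$ to the one obtained by putting $X=0$, and this determines $U_i(x)^\perp+tE^*$. For an index condition, the lattice $U_i(x)^\perp+U_j(x)^\perp$ is $E^*$, $o^\perp+tE^*$ or $u^\perp+(t-1)E^*$, according to the condition.
\end{proof}

\section{The construction of the arrangements $\A_x$}\label{sec:construction}

Let $F=\Z^4$, with coordinates $y_0,y_1,y_2,y_3$. We regard $\Z^3$ as the subset $y_0=1$ of $F$, and we identify the rational lines of $\pp^3$ with the summands of $F$ of rank two.

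\begin{lemma}\label{wires}
One can find a line $B_i\subset\pp^3$ for each unknown $U_i$ of the plane system, and a line $B_e$ for each condition $e$, all distinct, such that:
\begin{enumerate}
\item[1)] each line joins two points of $\Z^3$, and the three coordinates of its direction are nonzero and pairwise distinct;
\item[2)] if $e$ concerns the pair $(i,j)$, then $B_e$ meets $B_i$ and $B_j$ at points of $\Z^3$;
\item[3)] no other two of the lines meet in $\pp^3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose the $B_i$ pairwise disjoint and satisfying 1). Then choose the $B_e$ one at a time, joining an integer point $p\in B_i$ to an integer point $q\in B_j$. Such pairs $(p,q)$ are Zariski dense in $B_i\times B_j$. The requirement on the direction is a nonempty open condition, since $B_i$ satisfies it.

Let $B\neq B_i,B_j$ be a line already chosen. The images of $B_i$ and $B_j$ in the plane $(F/B)\otimes\Q$ are nonzero and span it. So for general $p,q$ the images of $p$ and $q$ are independent, which means that their join misses $B$. A suitable pair can therefore be found by enumeration.
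\end{proof}

We call these lines \emph{wires}, and denote their set by $\B$. By 3), no three wires have a common point. After an integer translation, we can choose $R\geq10$ such that the box $[0,R]^3$ contains all the meeting points of the wires and at least three integer points of each wire. Put $R_i=R+i$ for $i=1,2,3$, and let $\HH\subset F^*$ be the set of the following linear forms, taken up to sign:
$$y_0;\qquad y_i-cy_0\quad(1\leq i\leq3,\ 0\leq c\leq R_i);\qquad y_i-y_j-cy_0\quad(1\leq i<j\leq3,\ |c|\leq1).$$
Here $c$ is an integer. By 1), no wire lies in the kernel of a form in $\HH$.

For $\alpha\in\HH\sqcup\B$, define a summand $F_\alpha\subset F$ by $F_h=\ker h$ if $h\in\HH$, and $F_B=B$ if $B\in\B$. For $S\subset\HH\sqcup\B$, set
$$D_S=F^*\Big/\sum_{\alpha\in S}F_\alpha^\perp.$$
By point 1) of Proposition \ref{staudt}, nothing so far depends on $t$. So we can now \emph{fix $t\geq2$ annihilating the torsion of every $D_S$.}

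\begin{defin}
Let $T$ be the torus of dimension $12$ with $X_*(T)=E\otimes F$, and let $x\in\mathcal Z$. Define summands $E_\alpha\subset E$ as follows: $E_h=E$ for $h\in\HH$, and $E_B=U_i(x)$ if $B=B_i$, or if $B=B_e$ for a condition $e$ on a pair $(i,j)$. We set
$$\A_x=\{T_{E_\alpha\otimes F_\alpha}\,|\,\alpha\in\HH\sqcup\B\}.$$
\end{defin}

The members of $\A_x$ have dimension $9$ for $\alpha\in\HH$, and dimension $2$ or $4$ for $\alpha\in\B$. None contains another, since this is already true of the $F_\alpha$.

The role of the members of dimension $9$ is to force the tensor decomposition of $X_*(T)$.

\begin{lemma}\label{scaffold}
Let $V$ be a vector space of dimension $4d>0$ over a field $\K$ of characteristic zero. Let $V_h$, for $h\in\HH$, be subspaces such that $\dim\sum_{h\in S}V_h=d\cdot\rk S$ for every $S\subset\HH$.
\begin{enumerate}
\item[1)] There is an isomorphism $V\simeq\K^d\otimes F^*$ sending each $V_h$ to $\K^d\otimes h$.
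\item[2)] Suppose that $\K=\Q$, that $V=\Gamma\otimes\Q$ for a lattice $\Gamma$, and that $\sum_{h\in S}(V_h\cap\Gamma)$ is a summand of $\Gamma$ whenever $S$ spans a summand of $F^*$. Then the isomorphism can be chosen to send $\Gamma$ to $\Z^d\otimes F^*$.
\item[3)] Every automorphism of $\K^d\otimes F^*$ which permutes the subspaces $\K^d\otimes h$ has the form $g\otimes1$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) We have $V=V_{y_0}\oplus\cdots\oplus V_{y_3}$. For $i\geq1$, the subspace $V_{y_i-y_0}$ lies in $V_{y_0}\oplus V_{y_i}$ and is complementary there to both factors, so it is the graph of an isomorphism between them. These three isomorphisms and a basis of $V_{y_0}$ identify $V$ with $\K^d\otimes F^*$ in such a way that $V_h=\K^d\otimes h$ for $h=y_0,\ y_i,\ y_i-y_0$.

If this equality holds for $h_1,\ldots,h_4$, and $h$ spans $\langle h_1,h_2\rangle\cap\langle h_3,h_4\rangle$, then it holds for $h$, because $V_h\subset(V_{h_1}+V_{h_2})\cap(V_{h_3}+V_{h_4})$. For distinct $i,j\geq1$, we apply this successively to
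\begin{align*}
y_i-y_j&\in\langle y_i,\ y_j\rangle\cap\langle y_i-y_0,\ y_j-y_0\rangle,\\
y_i-y_j-y_0&\in\langle y_i-y_j,\ y_0\rangle\cap\langle y_i-y_0,\ y_j\rangle,\\
y_i-(c+1)y_0&\in\langle y_i,\ y_0\rangle\cap\langle y_i-y_j-y_0,\ y_j-cy_0\rangle.
\end{align*}
In the last line we use induction on $c$ and take $j\in\{2,3\}\setminus\{i\}$, so that $c+1\leq R_i$ implies $c\leq R_j$. In this way we reach all of $\HH$.

2) Put $\Gamma_h=V_h\cap\Gamma$. The hypothesis gives $\Gamma=\Gamma_{y_0}\oplus\cdots\oplus\Gamma_{y_3}$. It also shows that any two of $\Gamma_{y_0},\Gamma_{y_i},\Gamma_{y_i-y_0}$ have the same sum. So the three isomorphisms above are isomorphisms of lattices, and it suffices to start from a basis of $\Gamma_{y_0}$.

3) The automorphism induces a permutation $\sigma$ of $\HH$ which preserves ranks. By 1) with $d=1$, applied to the lines $\K\sigma(h)$, there is $\gamma\in GL(F^*\otimes\K)$ with $\gamma(h)\in\K\sigma(h)$ for all $h$.

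The plane $\langle y_0,y_i\rangle$ contains $R_i+2\geq13$ forms of $\HH$. Any plane other than these three contains at most one form from each of them and at most the nine remaining forms, hence at most $12$. Since the $R_i$ are distinct, $\gamma$ preserves each of the three planes, and after rescaling it fixes $y_0$.

An affine map of the line permuting $\{0,\ldots,R_i\}$ is the identity or the reflection. So $\gamma(y_i)$ is either $y_i$ or $R_iy_0-y_i$. Take $1\leq i<j\leq 3$. If exactly one of $y_i,y_j$ were reflected, $\gamma(y_i-y_j)$ would not be proportional to a form in $\HH$. If both were, $c\mapsto R_i-R_j-c$ would permute $\{-1,0,1\}$, which is false. Thus $\gamma=1$ and $\sigma=1$.

Our automorphism therefore preserves each $\K^d\otimes y_i$. It acts on all four in the same way, because it preserves each $\K^d\otimes(y_i-y_0)$.
\end{proof}

\section{The poset of layers of $\A_x$}\label{sec:poset}

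We identify the subsets of $\A_x$ with the subsets $S\subset\HH\sqcup\B$, and we use the notation $G_S$, $d_S$, $\pi_S$ of Section \ref{sec:type}. Put
$$C_S=E^*\Big/\sum_{\alpha\in S}E_\alpha^\perp,\qquad\Lambda_S=\Hom(D_S,\C^*)\subset T_F.$$
Since $(E_\alpha\otimes F_\alpha)^\perp=E_\alpha^\perp\otimes F^*+E^*\otimes F_\alpha^\perp$, the character group of $G_S$ is $C_S\otimes D_S$. In other words, as subgroups of $T=\Hom(E^*,T_F)$,
\begin{equation}\label{tensor}
G_S=\Hom(C_S,\Lambda_S).
\end{equation}
This formula holds for any choice of the summands $E_\alpha$. The group $\Lambda_S$ does not depend on $x$, and $\pi_0(\Lambda_S)$ is annihilated by $t$.

\begin{prop}\label{constant}
The numbers $d_S$, the finite sets $\pi_S$ and the maps $\pi_S\to\pi_{S'}$ have a description which does not depend on $x$, and which can be computed without knowing any element of $\mathcal Z$.
\end{prop}
\begin{proof}
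We distinguish three cases. The distinction itself does not involve $x$.

(i) \emph{$D_S$ is finite.} Then $\Lambda_S$ is annihilated by $t$, so $G_S=\Hom(C_S/tC_S,\Lambda_S)$. By point 4) of Proposition \ref{staudt}, this finite subgroup of $T$ is known and independent of $x$.

If $D_S$ is infinite, the $F_\alpha$ with $\alpha\in S$ have a common point in $\pp^3$. So $S$ contains at most two wires. If it contains two, they are $B_e$ and one of $B_i,B_j$, where $e$ is a condition on $(i,j)$.

(ii) \emph{$D_S$ is infinite, $S$ contains $B_e$ and $B_j$, and $e$ is an index condition on $(i,j)$.} Then $C_S=C(U_i(x),U_j(x))$. By point 4) of Proposition \ref{staudt}, this is a known finite quotient of $E^*$. So again $G_S$ is a finite subgroup of $T$, known and independent of $x$.

(iii) \emph{In all the remaining cases} the summands $E_\alpha$ with $\alpha\in S$ are nested. Indeed $B_e$ and $B_i$ carry the same summand, while $B_e$ and $B_j$ can now occur together only if $e$ is an inclusion. Hence $C_S=E^*/U^\perp$, where $U$ is either $E$ or $U_i(x)$ for an index $i$ determined by $S$. Since $C_S$ is free, (\ref{tensor}) gives $d_S=\rk U\cdot\dim\Lambda_S$ and
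$$\pi_S=\Hom\big(E^*/(U^\perp+tE^*),\ \pi_0(\Lambda_S)\big)\subset\Hom\big(E^*,\pi_0(\Lambda_S)\big).$$
This subgroup is known and independent of $x$.

Now let $S'\subset S$. If $S'$ is in case (i) or (ii), then $S$ is in one of these two cases as well, and $\pi_S\to\pi_{S'}$ is an inclusion of finite subgroups of $T$. If $S'$ is in case (iii), the map is induced by $\Lambda_S\to\pi_0(\Lambda_{S'})$ when $S$ is in case (i) or (ii), and by $\pi_0(\Lambda_S)\to\pi_0(\Lambda_{S'})$ when $S$ is in case (iii). None of these maps involves $x$.
\end{proof}

From now on $d_S$ and $\pi_S$ denote the data written down in this proof, which make sense even if $\mathcal Z$ is empty. Each $\pi_S$ is a finite group, trivial when $S$ has at most one element.

We can now define $\PP$. Form the relation of Lemma \ref{recipe}, and check whether it is a preorder whose associated poset has the following property.
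\begin{itemize}
\item[$(*)$] It has a greatest element, of dimension $12$. The elements given by the singletons $\{\alpha\}$ are distinct, and they are exactly the maximal elements below the greatest one. For every $S$, the elements indexed by $S$ have exactly $|\pi_S|$ maximal common lower bounds, all of dimension $d_S$.
\end{itemize}
If the check succeeds, $\PP$ is this poset. If it fails, $\PP$ is a poset with two incomparable elements, which is the type of no arrangement.

When $\mathcal Z\neq\emptyset$, Lemma \ref{recipe} and Proposition \ref{constant} show that the check succeeds and that every $\A_x$ has type $\PP$. This proves point 1) of Theorem \ref{main} for $n=12$.

\section{The arrangements of type $\PP$}\label{sec:realizations}

\begin{prop}\label{all}
Every toric arrangement of type $\PP$ is isomorphic to $\A_x$ for some $x\in\mathcal Z$.
\end{prop}
\begin{proof}
If such an arrangement exists, then $\PP$ satisfies $(*)$. So the arrangement lies in a torus $T'$ of dimension $12$, its members can be written $W_\alpha$ with $\alpha\in\HH\sqcup\B$, and $\bigcap_{\alpha\in S}W_\alpha$ has $|\pi_S|$ components of dimension $d_S$. In particular all the members have a common point, and after a translation they are subtori.

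For $S\subset\HH$, the data $d_S,\pi_S$ are those of $\Hom(E^*,\Lambda_S)$. So the corresponding intersection has codimension $3\rk S$, and it is connected if $S$ spans a summand of $F^*$. By Lemma \ref{scaffold}, applied to the lattices $\Gamma_{W_h}\subset X^*(T')$, we may assume that $T'=T$ and $W_h=T_{E\otimes\ker h}$ for all $h\in\HH$.

For an integer point $p=(1,p_1,p_2,p_3)$ of the box $[0,R]^3$, let $S_p=\{y_i-p_iy_0\,|\,i=1,2,3\}\subset\HH$. The intersection of the three corresponding members is $T_{E\otimes p}$.

Let $B$ be a wire, and let $r\in\{1,2\}$ be the rank of the unknown it carries. Then $W_B=T_L$, where $L$ has rank $d_{\{B\}}=2r$. Take three integer points $p,p',p''$ of $B$ in the box. Since $d_{S_p\cup\{B\}}=r$, we have $L\cap(E\otimes p)=U\otimes p$ for a summand $U$ of rank $r$. In the same way $p'$ and $p''$ give summands $U'$ and $U''$ of rank $r$. Counting ranks, $L$ is spanned over $\Q$ by $U\otimes p$ and $U'\otimes p'$.

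Now $p''=\lambda p+\mu p'$ with $\lambda\mu\neq0$. So the inclusion $U''\otimes p''\subset L$ forces $U''\subset U$ and $U''\subset U'$. Hence $U=U'$ and $L=U\otimes B$. We denote this summand $U$ by $E'_B$.

Suppose that two wires $B,B'$ meet at $p$, and let $S=S_p\cup\{B,B'\}$. Then $D_S=\Z$. By (\ref{tensor}), the character group of $\bigcap_{\alpha\in S}W_\alpha$ is $C(E'_B,E'_{B'})$. Thus this group has rank $d_S$ and torsion of order $|\pi_S|$.

Let us apply this to a condition $e$ on $(i,j)$, putting $U_i=E'_{B_i}$. At the point $B_e\cap B_i$ we have $d_S=\rk U_i$, so $E'_{B_e}=U_i$. At the point $B_e\cap B_j$ there are two possibilities. If $e$ is an inclusion, then $d_S=\rk U_i$, so $U_i\subset U_j$. If $e$ is an index condition with order $d$, then $d_S=0$ and $|\pi_S|=d$, so $C(U_i,U_j)$ has order $d$.

Therefore the $U_i$ solve the plane system. By point 2) of Proposition \ref{staudt}, $U_i=gU_i(x)$ for some $g\in GL(E)$ and $x\in\mathcal Z$. The automorphism $g\otimes1$ of $T$ carries $\A_x$ to our arrangement.
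\end{proof}

\begin{prop}\label{distinct}
If $H^*(\M(\A_x),\C)$ and $H^*(\M(\A_{x'}),\C)$ are isomorphic graded algebras, then $x=x'$.
\end{prop}
\begin{proof}
All the members have codimension at least three. By Theorem \ref{rigidity}, a linear automorphism of $E\otimes F\otimes\C$ carries the tangent spaces of the members of $\A_x$ to those of the members of $\A_{x'}$. It permutes the spaces of dimension $9$. By point 3) of Lemma \ref{scaffold}, applied to its transpose, it has the form $g\otimes1$.

So it sends the tangent space of the member attached to $B_i$ to $g(U_i(x)\otimes\C)\otimes B_i$. Since the wires are distinct, this can only be the tangent space of the member of $\A_{x'}$ attached to $B_i$. We conclude by point 3) of Proposition \ref{staudt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $n=12$ we have proved all three statements. For $n>12$, multiply $T$ and all the members of $\A_x$ by $(\C^*)^{n-12}$, and add $n-12$ to the dimensions in $\PP$.

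An arrangement of the new type is centered after a translation. The identity component of the intersection of all its members is then a subtorus of dimension $n-12$. Splitting it off, we are reduced to Proposition \ref{all}.

The linear map given by Theorem \ref{rigidity} preserves the intersection of the tangent spaces of all the members. So it descends to the quotient by this intersection, where the proof of Proposition \ref{distinct} applies.
\end{proof}

\section{Undecidability and final remarks}\label{sec:final}

We use the theorem of Davis, Putnam, Robinson and Matiyasevich (see \cite{Mat}): no algorithm decides whether a polynomial with integer coefficients has an integer zero.

\begin{proof}[Proof of Theorem \ref{undecidable}]
Let $f\in\Z[x_1,\ldots,x_k]$. The poset attached to the equation $f=0$ is the type of an arrangement if and only if $f$ has an integer zero. This gives 1).

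For 2), add a variable $z$ and consider the system
$$z(z-1)=0,\qquad zf(x)=0,\qquad(1-z)x_i=0\quad(1\leq i\leq k).$$
Its integer solutions are the origin and the pairs $(x,1)$ with $f(x)=0$. We can compute the arrangement attached to the origin. If $f$ has no integer zero, every arrangement of the same type is isomorphic to it. If $f$ has an integer zero, some arrangement of the same type has a complement with a different rational cohomology ring, and hence with a different rational homotopy type and homotopy type.
\end{proof}

\begin{rem}
The Morgan algebra of a projective wonderful model of $\M(\A)$ computes the cohomology ring of $\M(\A)$. So, whichever fans and building sets are chosen in the construction of \cite{DCG1}, the Morgan algebras of the arrangements $\A_x$ are pairwise not quasi-isomorphic. The difference is invisible additively, since the integer cohomology groups agree by \cite{MP}. It is also invisible in local rational homotopy, since along corresponding layers the tangent subspace arrangements have the same lattice, and \cite{DCP1} applies.
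\end{rem}

\begin{rem}
The equation $(x-1)\cdots(x-m)=0$ gives, for every $m\geq1$, a combinatorial type in dimension $12$ carrying exactly $m$ rational homotopy types. The equation $x_1^2-2x_2^2=1$ gives a type whose rational homotopy types are indexed by the solutions of Pell's equation.
\end{rem}

\begin{rem}
We do not know the least dimension in which Theorems \ref{main} and \ref{undecidable} hold. Nor do we know whether they hold, in some dimension, for arrangements all of whose members have codimension two. The example of Section \ref{sec:example} shows only that in codimension two the combinatorial type can fail to determine the rational cohomology ring.
\end{rem}

\end{document}
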